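# Compatibility of arbitrary POVMs on the plane: quantization on convex curves and exact noise thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much noise is needed to make $n$ arbitrary POVMs on the Euclidean plane compatible. Under white noise, any $n$ of them, with any number of outcomes, are jointly measurable at visibility $1/(n\sin\frac{\pi}{2n})$, and this value is optimal. For $n\ge3$ and finitely many outcomes, the only extremal families are equally spaced sharp polarization measurements, up to splitting of outcomes. The joint observable comes from an integral quantization on a convex curve. For unequal visibilities $\eta_i$, the necessary and sufficient condition is $\sum_i\eta_i\sin\theta_i\le1$ for all $\theta_i\ge0$ with sum $\pi/2$. We prove this for all visibilities when the trivial noise may be chosen, and for $\eta_i\le2/3$ when it is white.

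## 1. Introduction

Quantum observables are described by positive operator-valued measures (POVMs), and some of them admit no joint measurement. Enough noise always removes this obstruction, so the amount required is a natural measure of incompatibility. The smallest system on which the question arises is the real plane, which describes the linear polarization of light.

Beneduci, Frion, Gazeau and Perri [1] studied this system. For two dichotomic POVMs with Stokes vectors $v_1,v_2$, they derived the necessary condition for compatibility
$$|v_1+v_2|+|v_1-v_2|\le2. \tag{1.1}$$
It is sufficient for unbiased observables, as Busch had found for qubits [2]. They used it to decide how fuzzy two sharp observables must be made before they can be measured together.

Dichotomic observables are by now well understood. Biased pairs were characterized in [3], and unbiased families in [4]. Yoshino et al. [5] and Chitambar and Zhang [6] proved a conjecture of Andrejic and Kunjwal [7] by showing that unbiased coplanar observables are compatible exactly when $\operatorname{conv}\{\pm v_i\}$ has perimeter at most $4$. As deduced in [6], among $n$ *projective* measurements in the plane the equally spaced ones are the most incompatible. Their threshold visibility [8] is
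$$\tau_n=\frac1{n\sin(\pi/2n)} .$$
Non-coplanar dichotomic families are treated in [9].

Less is known for general POVMs. Bavaresco et al. [10] gave numerical evidence that, for a fixed number of qubit measurements, POVMs withstand no more white noise than projective measurements. This is a theorem for two and three general qubit measurements [11], and for the family of all measurements, both on the qubit [12] and in the plane [13]. To our knowledge, the best visibility previously guaranteed for $n\ge3$ arbitrary POVMs on the plane was the limiting value $2/\pi$.

In the present paper we prove that the exact value is $\tau_n$ for every $n$, and we identify the extremal families. The difficulty is that a three-outcome POVM is in general not a mixture of projective measurements. It involves three directions, and the perimeter criterion applied to all of them yields only $\tau_{3n}$. We show that one well-chosen direction per POVM suffices.

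Section 2 fixes the setting. In Section 3 we attach a quantization map to a convex curve and find symbols for biased effects. Section 4 deals with three-outcome polarization measurements. The main results, Theorems 5.1–5.3, are in Section 5. A geometric lemma is deferred to Appendix A.

## 2. General setting

### 2.1. Effects, compatibility and noise

A real symmetric $2\times2$ matrix is written
$$[\alpha,v]:=\tfrac12(\alpha\mathbb 1+v_1\sigma_3+v_2\sigma_1),\qquad \alpha\in\mathbb R,\ v\in\mathbb R^2 .$$
Its trace is $\alpha$, and $v$ is its *Stokes vector*. It is positive if and only if $|v|\le\alpha$, and $\mathbb 1=[2,0]$. We denote the closed unit disc by $D$ and the unit circle by $S$. All POVMs act on $\mathbb R^2$ and have standard Borel outcome spaces.

**Definition 2.1.** POVMs $F_1,\dots,F_n$ are *compatible* if they are the marginals of one POVM. A POVM $F$ is a *post-processing* of $G$ if $F(\Delta)=\int k(\Delta|x)\,G(dx)$ for a Markov kernel $k$.

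Post-processings of a common POVM, or of compatible POVMs, are compatible. The real part of a complex joint POVM is again a joint POVM, so our results also cover coplanar qubit measurements.

**Definition 2.2.** A *noisy version* of $F$ with visibility $\eta\in[0,1]$ is $\eta F+(1-\eta)p\,\mathbb 1$, where $p$ is a probability measure [14]. The choice $p=\frac12\operatorname{tr}F$ is *white noise*. It replaces each effect $[\alpha,v]$ by $[\alpha,\eta v]$, and the result is denoted by $F^\eta$. The *critical visibility* $\eta^*(F_1,\dots,F_n)$ is the supremum of the $\eta$ for which $F_1^\eta,\dots,F_n^\eta$ are compatible.

White noise commutes with post-processing, and $F^{\eta'}$ is a post-processing of $F^\eta$ when $\eta'\le\eta$.

### 2.2. Sharp and triangular observables

A *sharp* observable with axis $e\in S$ has effects $[1,\pm e]$. A *triangular* observable has three effects $[\alpha_a,\alpha_au_a]$, $u_a\in S$, where the vectors $\alpha_au_a$ are the sides of a non-degenerate triangle of perimeter $2$. The following reduction is standard.

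**Lemma 2.1.** Fix $\eta_1,\dots,\eta_n$. If $T_1^{\eta_1},\dots,T_n^{\eta_n}$ are compatible whenever each $T_i$ is sharp or triangular, the same holds for all POVMs. The analogous statement holds for the existence of compatible noisy versions.

*Proof.* Let $\mathcal M$ be the weakly compact convex set of positive measures $\nu$ on $S$ with mass $2$ and $\int u\,d\nu=0$. Put $E_\nu(du)=[1,u]\,\nu(du)$.

Any POVM has the form $F(d\omega)=[1,s(\omega)e(\omega)]\,\mu(d\omega)$, with $\mu=\operatorname{tr}F$, $0\le s\le1$ and $e(\omega)\in S$. Consider the measure
$$\mu(d\omega)\Big(\tfrac{1+s}2\delta_{e(\omega)}+\tfrac{1-s}2\delta_{-e(\omega)}\Big)(du).$$
Its marginal $\nu$ on $S$ lies in $\mathcal M$, and disintegration over $\nu$ exhibits $F$ as a post-processing of $E_\nu$.

If $S$ splits into four sets $\Delta_k$ of positive $\nu$-measure, the matrices $E_\nu(\Delta_k)$ are linearly dependent, so $\nu$ is not extreme. Extreme points of $\mathcal M$ therefore give sharp or triangular observables.

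The POVMs on $S^n$ form a weakly compact convex set, as do the probability measures on $S$. Hence, for either kind of noise, the tuples in $\mathcal M^n$ with the required property form a closed convex set. The Krein–Milman theorem concludes the proof. ∎

### 2.3. Perimeters

Let $h_C$ be the support function of a compact convex set $C\subset\mathbb R^2$. Cauchy's formula [15] reads $\operatorname{per}C=\int_Sh_C(w)\,dw$, where a segment has perimeter twice its length. In particular, perimeter is monotone under inclusion, and for $\rho>0$
$$\operatorname{per}\operatorname{conv}\Big(\rho D\cup\bigcup_iC_i\Big)=\int_S\max(\rho,h_{C_1},\dots,h_{C_n})\le2\pi\rho+\sum_i\int_S(h_{C_i}-\rho)_+ . \tag{2.1}$$
For the segment $[-\eta e,\eta e]$ the last integral equals $4c(\eta,\rho)$, where
$$c(\eta,\rho):=\max_{0\le\theta\le\pi/2}(\eta\sin\theta-\rho\theta)=\rho(\tan\delta-\delta),\qquad \delta=\arccos\min(1,\rho/\eta). \tag{2.2}$$

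## 3. Integral quantization on a convex curve

### 3.1. Quantization map

Let $B\subset\mathbb R^2$ be a convex body of perimeter $4$. Let $\gamma:\mathbb R/4\mathbb Z\to\partial B$ be its counterclockwise parametrization by arc length. Since $|\gamma'|=1$ almost everywhere and the curve is closed,
$$G_B(dt)=\tfrac12[1,\gamma'(t)]\,dt$$
is a POVM. It defines a quantization $f\mapsto A_f=\int f\,dG_B$, and we call $f$ a *symbol* of $A_f$. When $B$ is a disc, this is the pure-state quantization on the circle of [1]. An arc is quantized to
$$G_B([s,t])=\Big[\frac{t-s}2,\ \frac{\gamma(t)-\gamma(s)}2\Big]. \tag{3.1}$$
The set $Z(B)=\{A_f:0\le f\le1\}$ is compact and convex, and it contains $0$. It is the zonoid of $G_B$, a tool developed for compatibility problems in [6, 13].

### 3.2. Symbols of biased effects

For symmetric $B$, the unbiased effects $[1,v]$ with $v\in B$ belong to $Z(B)$. This is what underlies the perimeter criterion. The next proposition shows that a bias can be paid for by replacing the point $v$ with a segment, in any direction.

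**Proposition 3.1.** Let $B=-B$ have perimeter $4$, and suppose that $v\pm d\in B$. Then $[\alpha,v]\in Z(B)$ whenever $|1-\alpha|\le|d|$.

*Proof.* Replacing $(v,d)$ by $(\lambda v,\lambda d)$ and letting $\lambda\uparrow1$, we may assume that $v$ is interior to $B$. Rotating a line through $v$, we find by continuity a chord with midpoint $v$. Call its endpoints $\gamma(s),\gamma(t)$, with $0<t-s\le2$, and its length $\ell$.

The body $Q=B\cap(2v-B)$ is symmetric about $v$. It contains the segment $[v-d,v+d]$, so $\operatorname{per}Q\ge4|d|$. The chord cuts $Q$ into two congruent halves of perimeter $\frac12\operatorname{per}Q+\ell$. One half lies in the part of $B$ bounded by the chord and the arc $\gamma([s,t])$, whose perimeter is $t-s+\ell$. Hence $t-s\ge2|d|$.

Symmetry gives $\gamma(\cdot-2)=-\gamma$. By (3.1),
$$G_B([t-2,s])=\big[1-\tfrac{t-s}2,\,v\big],\qquad G_B([s-2,t])=\big[1+\tfrac{t-s}2,\,v\big].$$
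The matrix $[\alpha,v]$ is a convex combination of these two. ∎

### 3.3. Symbols of three-outcome observables

Separate symbols for the three effects of a POVM need not add up to $1$. On the plane they can be chosen so that they do. Related comparisons appear for planar POVMs in [13] and for majorization by points in convex position in [16]. We prove the form that we need.

**Lemma 3.2.** If $A_1,A_2,A_3\in Z(B)$ have sum $\mathbb 1$, then the POVM $(A_1,A_2,A_3)$ is a post-processing of $G_B$.

*Proof.* The three-outcome post-processings of $G_B$ form a compact convex set. By separation, it suffices to prove
$$\sum_aX_a(A_a)\le\frac12\int\max_ax_a(\gamma'(t))\,dt \tag{3.2}$$
for all linear forms $X_a$, where $x_a(u)=X_a([1,u])$. By continuity, we may assume that the affine functions $x_1,x_2,x_3$ coincide at exactly one point $z\in\mathbb R^2$, and that $z\notin S$.

We claim that there is an affine function $y(u)=Y([1,u])$ such that, at each point of $S$, we have $y\le\max_ax_a$ and at most one $x_a$ exceeds $y$.

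Suppose that $|z|<1$. The three rays from $z$ on which two functions tie for the maximum meet $S$ at three points. Let $y$ interpolate $\max_ax_a$ at these points. Each $x_a-y$ vanishes at two of them and is negative at the third. On $S$ it is therefore positive exactly on the open arc where $x_a$ is the strict maximum.

Suppose that $|z|>1$. The image of $D$ under $(x_1-x_3,x_2-x_3)$ misses the origin. So there are numbers $k_a$ with sum $0$ such that $\sum k_ax_a>0$ on $D$. If exactly one coefficient $k_b$ is positive, then $x_b$ exceeds a convex combination of the other two functions, and we take $y=x_b$. Otherwise exactly one coefficient $k_b$ is negative. Then a convex combination of the other two functions exceeds $x_b$, and we take it as $y$.

The claim gives $\max_ax_a=y+\sum_a(x_a-y)_+$ on $S$. Since $A_a\in Z(B)$,
$$\sum_aX_a(A_a)=Y(\mathbb 1)+\sum_a(X_a-Y)(A_a)\le\frac12\int\Big(y+\sum_a(x_a-y)_+\Big)(\gamma'(t))\,dt ,$$
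which is (3.2). ∎

**Definition 3.1.** A symmetric compact convex set $C$ *carries* an effect $A$ if $A=\lambda[1-|d|,w]$ for some $\lambda\in[0,1]$ and some $w,d$ with $w\pm d\in C$.

**Proposition 3.3.** Let $T_1,\dots,T_n$ have at most three outcomes. Suppose that a symmetric convex body $C$ of perimeter $4/\kappa\le4$ carries all the effects of all the $T_i^{\eta_i}$. Then the $T_i^{\eta_i}$ are compatible, and so are the $T_i^{\kappa\eta_i}$.

*Proof.* Put $B=\kappa C$. If $w\pm d\in C$, then both $w\pm d$ and $\kappa w\pm d$ lie in $B$. By Proposition 3.1, all effects of $T_i^{\eta_i}$ and of $T_i^{\kappa\eta_i}$ lie in $Z(B)$. By Lemma 3.2, these POVMs are post-processings of $G_B$. ∎

## 4. Three-outcome measurements of linear polarization

With $u=(\cos2\phi,\sin2\phi)$, the effect $[\alpha,\alpha u]$ describes a polarizer at angle $\phi$ with transmission $\alpha$. A triangular observable combines three such polarizers. We now show that its noisy version is carried by a disc together with a single pair of opposite points. Throughout this section,
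$$\rho_0=\frac1{\sqrt3},\qquad \rho_0<\eta\le\frac23,\qquad C_e=\operatorname{conv}(\rho_0D\cup\{\pm\eta e\}).$$

**Lemma 4.1.** Let $u,e\in S$, and let $\varphi\in[0,\pi/2]$ be the angle between the lines $\mathbb Ru$ and $\mathbb Re$. Suppose that

(a) $\alpha\le4/5$, or

(b) $\varphi>0$ and $\alpha(1+\sin\varphi)\le1$.

Then $C_e$ carries $[\alpha,\eta\alpha u]$, by means of a segment $[w-d,w+d]$ contained in the open disc of radius $\eta$.

*Proof.* (a) Take $w=\frac45\eta u$, and $d\perp u$ with $|d|=\frac15$. Then
$$|w\pm d|^2\le\tfrac{64}{225}+\tfrac9{225}<\rho_0^2 ,$$
and $[\alpha,\eta\alpha u]=\frac{5\alpha}4[1-|d|,w]$.

(b) If $\sin\varphi\ge\frac14$, case (a) applies. Otherwise $\varphi<\pi/12$. By symmetry, take $e=(1,0)$ and $u=(\cos\varphi,\sin\varphi)$. Consider the points
$$q(s)=\eta\Big(1-\frac s2,\ \frac{\sqrt3}2s\Big),\qquad0\le s\le\tfrac12 .$$
They lie in $C_e$, because $q(0)=\eta e$ and $|q(\frac12)|=\frac{\sqrt3}2\eta\le\rho_0$. They satisfy $|q'|=\eta$, and $|q(s)|^2=\eta^2(1-s+s^2)<\eta^2$ for $s>0$.

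The polar angle of $q(s)$ increases with $s$ and equals $\pi/12$ at $s=2-\sqrt3$. Hence $q(s)=\eta\beta u$ for some $0<s<2-\sqrt3$ and some $\beta<1$. We have $\beta\ge1-s/2$ and $\beta\sin\varphi=\sqrt3s/2$. It follows that $\beta(1+\sin\varphi)\ge1$, so $\beta\ge\alpha$.

Put $s'=(1-\beta)/\eta$. Then $s'\le\sqrt3s/2$, and
$$0<s-s',\qquad s+s'\le(2-\sqrt3)\,\frac{2+\sqrt3}2=\frac12 .$$
The segment from $q(s-s')$ to $q(s+s')$ thus lies in $C_e$ and in the open disc of radius $\eta$. Its midpoint is $\eta\beta u$ and its half-length is $1-\beta$. Take $\lambda=\alpha/\beta$ in Definition 3.1. ∎

**Proposition 4.2.** For each triangular observable $T$, there are $e\in S$ and a symmetric compact convex set $C\subset C_e$ that carries all effects of $T^\eta$ and lies in the open disc of radius $\eta$.

*Proof.* Order the sides so that $\alpha_1\ge\alpha_2\ge\alpha_3$. Then $\alpha_3\le\frac23$, so Lemma 4.1(a) applies to the third effect for any $e$. Also $\frac12<\alpha_2\le\alpha_1<1$, so we may define $\varphi_1,\varphi_2\in(0,\pi/2)$ by
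$$\sin\varphi_a=\frac{1-\alpha_a}{\alpha_a}.$$
Let $\omega$ be the angle of the triangle between the first two sides. The semiperimeter is $1$, so the half-angle formula gives
$$\sin^2\frac\omega2=\frac{(1-\alpha_1)(1-\alpha_2)}{\alpha_1\alpha_2}=\sin\varphi_1\sin\varphi_2\le\sin^2\frac{\varphi_1+\varphi_2}2 .$$
Thus $\omega\le\varphi_1+\varphi_2$. Choose $e$ along the line dividing $\omega$ in the ratio $\varphi_1:\varphi_2$. For $a=1,2$, it makes a positive angle of at most $\varphi_a$ with side $a$, so Lemma 4.1(b) applies. Let $C$ be the convex hull of the three resulting segments and their opposites. ∎

## 5. Compatibility of POVMs

For $\boldsymbol\eta\in[0,1]^n$, define
$$L(\boldsymbol\eta)=\max\Big\{\sum_i\eta_i\sin\theta_i:\ \theta_i\ge0,\ \sum_i\theta_i=\frac\pi2\Big\}.$$
For $n=2$ this is $(\eta_1^2+\eta_2^2)^{1/2}$. For equal visibilities, concavity of the sine gives $L=\eta/\tau_n$.

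Observables of visibility zero are trivial and can be discarded. In the proofs we therefore assume that $n\ge2$ and that all $\eta_i>0$. Let $\delta_i(\rho)$ be the angle in (2.2) for $\eta=\eta_i$, and put
$$M(\rho)=\frac{\pi\rho}2+\sum_ic(\eta_i,\rho).$$
By (2.2), $L\le M(\rho)$ for all $\rho$. By continuity there is $\rho_*>0$ with $\sum_i\delta_i(\rho_*)=\pi/2$, and then $M(\rho_*)=\sum_i\eta_i\sin\delta_i(\rho_*)\le L$. Hence
$$L(\boldsymbol\eta)=M(\rho_*). \tag{5.1}$$

### 5.1. Dichotomic POVMs

Suppose that the dichotomic POVMs with effects $[\alpha_i,v_i]$ have a joint POVM $[m(x),g(x)]$, $x\in\{\pm1\}^n$. Then $v_i=\frac12\sum_xx_ig(x)$, so $|v_i\cdot w|\le\frac12\sum_x|g(x)\cdot w|$. Integration over $w\in S$ gives the known extension of (1.1),
$$\operatorname{per}\operatorname{conv}\{\pm v_i\}\le2\sum_x|g(x)|\le4. \tag{5.2}$$

Proposition 3.1 supplies a sufficient condition that allows bias. The POVMs are compatible if
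$$\operatorname{per}\operatorname{conv}\{\pm v_i\pm d_i\}\le4$$
for some vectors $d_i$ with $|d_i|=|1-\alpha_i|$. Indeed, either this hull is a segment and the effects commute, or a dilate of it can serve as $B$. For $\alpha_i=1$ the two conditions coincide, and we recover the criterion of [5, 6].

Now let $\theta_i\ge0$ have sum $\pi/2$. Tile a half-circle by arcs of lengths $2\theta_i$, and let $e_i$ be their midpoints. Any noisy version of the sharp observable with axis $e_i$ has Stokes vectors $\pm\eta_ie_i$. By Cauchy's formula,
$$\operatorname{per}\operatorname{conv}\{\pm\eta_ie_i\}\ge2\sum_i\int_{-\theta_i}^{\theta_i}\eta_i\cos\theta\,d\theta=4\sum_i\eta_i\sin\theta_i. \tag{5.3}$$
So if $L(\boldsymbol\eta)>1$, there are sharp observables that have no compatible noisy versions with these visibilities.

### 5.2. Arbitrary POVMs with white noise

**Theorem 5.1.** Assume that $n=2$, or that all $\eta_i\le2/3$. Then $F_1^{\eta_1},\dots,F_n^{\eta_n}$ are compatible for all POVMs $F_1,\dots,F_n$ on the plane if and only if $L(\boldsymbol\eta)\le1$.

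*Proof.* Necessity follows from (5.2) and (5.3). Assume that $L\le1$.

For $n=2$ we use a joint POVM of Jordan-product type, as in [11]:
$$J(du,du')=\tfrac12\big[1+\eta_1\eta_2\,u\cdot u',\ \eta_1u+\eta_2u'\big]\,\nu_1(du)\,\nu_2(du').$$
Its marginals are $E_{\nu_1}^{\eta_1}$ and $E_{\nu_2}^{\eta_2}$. It is positive because
$$(1+\eta_1\eta_2\,u\cdot u')^2-|\eta_1u+\eta_2u'|^2\ge1-\eta_1^2-\eta_2^2\ge0 .$$

Now let all $\eta_i\le2/3$. We first check that $\rho=\max(\rho_*,\rho_0)$ satisfies $M(\rho)\le1$. If $\rho_*\ge\rho_0$, this is (5.1). Otherwise the angles $\delta_i=\delta_i(\rho_0)$ have sum at most $\pi/2$. Each is at most $\pi/6$, since $\rho_0/\eta_i\ge\sqrt3/2$. Convexity gives $\tan\delta_i\le\frac{2\sqrt3}\pi\delta_i$, and so
$$M(\rho_0)\le\rho_0\Big(\frac\pi2+\Big(\frac{2\sqrt3}\pi-1\Big)\frac\pi2\Big)=1 .$$

By Lemma 2.1, it suffices to treat sharp or triangular observables $T_i$. For each $i$ we choose a symmetric set $C_i$ carrying the effects of $T_i^{\eta_i}$, together with a unit vector $e_i$.

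- If $T_i$ is sharp with axis $e_i$, take $C_i=[-\eta_ie_i,\eta_ie_i]$.
- If $T_i$ is triangular and $\eta_i>\rho_0$, take $C_i$ and $e_i$ from Proposition 4.2.
- If $T_i$ is triangular and $\eta_i\le\rho_0$, take $C_i=\rho_0D$ and any $e_i$. Here we use $d=0$, $w=\eta_iu_a$ and $\lambda=\alpha_a$.

In all cases $h_{C_i}(w)\le\max(\rho_0,\eta_i|e_i\cdot w|)$. Since $\rho\ge\rho_0$,
$$\int_S(h_{C_i}-\rho)_+\le4c(\eta_i,\rho). \tag{5.4}$$
By (2.1), the symmetric body $C=\operatorname{conv}(\rho D\cup\bigcup_iC_i)$ has perimeter at most $4M(\rho)\le4$. Proposition 3.3 shows that the $T_i^{\eta_i}$ are compatible. ∎

### 5.3. The most incompatible families

Call $n$ sharp observables *regular* if their axes are equally spaced lines in the Stokes plane, at consecutive angles $\pi/n$. The corresponding polarizers are $\pi/2n$ apart.

**Theorem 5.2.** For every $n\ge2$ and all POVMs $F_1,\dots,F_n$ on the plane, the POVMs $F_i^{\tau_n}$ are compatible. Thus
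$$\eta^*(F_1,\dots,F_n)\ge\tau_n=\frac1{n\sin(\pi/2n)},$$
and regular families attain equality.

If $n\ge3$ and the $F_i$ have finitely many outcomes, equality holds if and only if there are equally spaced axes $e_1,\dots,e_n$ such that every effect of $F_i$ is a multiple of $[1,e_i]$ or of $[1,-e_i]$.

*Proof.* The sequence $\tau_n$ decreases to $2/\pi$, and $\tau_3=2/3$. So Theorem 5.1 applies and gives the first assertion. Regular families attain equality by (5.2) and (5.3) with $\theta_i=\pi/2n$. The same holds for the families in the last assertion, which differ from regular ones only by a splitting of outcomes. It remains to exclude all other families.

*Step 1: sharp or triangular observables.* Run the proof of Theorem 5.1 with all $\eta_i=\tau_n>\rho_0$. Then $\delta_i=\pi/2n$ and
$$\rho=\rho_*=\frac1n\cot\frac\pi{2n}\in[\rho_0,\tau_n).$$
If some $T_i$ is triangular, then $h_{C_i}(e_i)<\tau_n$ by Proposition 4.2, so (5.4) is strict. If all $T_i$ are sharp but not regular, two axes make an angle smaller than $\pi/n$. Two of the functions $(h_{C_i}-\rho)_+$ are then positive on a common arc, so (2.1) is strict. In both cases $\operatorname{per}C<4$. By Proposition 3.3, the family is compatible at some visibility $\tau_n+\varepsilon$ with $\varepsilon>0$.

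*Step 2: mixtures.* Split the effects of $F_i$ into finitely many rank-one matrices. This exhibits $F_i$ as a post-processing of some $E_{\nu_i}$ with finite support. Write $E_{\nu_i}=\sum_km_{ik}T_{ik}$ as a finite convex combination of sharp or triangular observables, with all $m_{ik}>0$.

Suppose that one of the families $(T_{1k_1},\dots,T_{nk_n})$ is not regular, say the one with all $k_i=1$. Draw the labels $k_i$ independently with probabilities $m_{ik}$, and measure as follows.

- If all labels are $1$, use a joint POVM at visibility $\tau_n+\varepsilon$.
- If exactly one label $k_i$ differs from $1$, then with probability $s$ measure $T_{ik_i}$ at visibility $1$ and the others at visibility $0$. With probability $1-s$, use a joint POVM at visibility $\tau_n$.
- Otherwise, use a joint POVM at visibility $\tau_n$.

Conditionally on $k_i=k$, the $i$-th marginal is $T_{ik}$ with white noise at some averaged visibility $\eta_{ik}$. For $k\ne1$ and $s>0$ we have $\eta_{ik}>\tau_n$. Also
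$$\eta_{i1}\ge\tau_n+\varepsilon\prod_{j\ne i}m_{j1}-s ,$$
which exceeds $\tau_n$ for small $s$. Lower all the $\eta_{ik}$ to their minimum by post-processing, and forget the labels. This gives $\eta^*(F_1,\dots,F_n)>\tau_n$.

*Step 3: conclusion.* If $\eta^*=\tau_n$, all the families $(T_{1k_1},\dots,T_{nk_n})$ must be regular, however the effects were split. Any $n-1$ axes of a regular family determine the last one. So each $\nu_i$ is supported on a fixed pair $\pm e_i$. An effect of $F_i$ that is not a multiple of $[1,\pm e_i]$ could be split with a piece in another direction, so there is no such effect. ∎

Theorem 5.2 has a consequence for steering. Consider the two-qubit Werner state with singlet weight $\eta$. Measuring the effect $[\alpha,v]$ on one side prepares $\frac12[\alpha,-\eta v]$ on the other. Steering with $F_1,\dots,F_n$ is therefore equivalent to incompatibility of the $F_i^\eta$ [17]. Hence *$n$ coplanar POVMs can steer this state if and only if $\eta>\tau_n$.*

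### 5.4. Arbitrary trivial noise

If the noise distributions may be chosen, no restriction on the visibilities is needed.

**Theorem 5.3.** Let $\boldsymbol\eta\in[0,1]^n$. Every family $F_1,\dots,F_n$ of POVMs on the plane has compatible noisy versions with visibilities $\eta_1,\dots,\eta_n$ if and only if $L(\boldsymbol\eta)\le1$.

*Proof.* Necessity again follows from (5.2) and (5.3). For sufficiency, let each $T_i$ be sharp or triangular, as allowed by Lemma 2.1.

If $T_i$ is sharp, let $C_i=[-\eta_ie_i,\eta_ie_i]$. If it is triangular, let $C_i$ be a triangle with sides $2\eta_i\alpha_au_a$ in counterclockwise order. By Lemma A.1, we can translate it so that (5.4) holds with $\rho=\rho_*$. By (2.1) and (5.1), the hull of $\rho_*D$ and the $C_i$ has perimeter at most $4$. Dilate it to a body $B$ of perimeter $4$, which need not be symmetric.

Fix $i$, and let $p_1,p_2,p_3\in B$ be the vertices of $C_i$ in counterclockwise order, with $p_3=p_1$ for a segment. We claim that $G_B$ has a post-processing with Stokes vectors $(p_{a+1}-p_a)/2$, indices being taken modulo $3$. For cyclically ordered points of $\partial B$, repetitions allowed, this follows from (3.1). The property is also preserved under convex combinations of triples.

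Let the line from $p_1$ to $p_2$ meet $B$ in the segment from $q_1$ to $q_2$. The pair $(p_1,p_2)$ is a convex combination of $(q_1,q_1)$, $(q_1,q_2)$ and $(q_2,q_2)$. The point $p_3$ lies on or to the left of this line, so it is a convex combination of points of the counterclockwise arc from $q_2$ to $q_1$. Thus $(p_1,p_2,p_3)$ is a convex combination of cyclically ordered boundary triples, which proves the claim.

In the sharp case, merge the third outcome with the second. In both cases we obtain effects $[m_a,\eta_i\alpha_au_a]$, and positivity forces $m_a\ge\eta_i\alpha_a$. Hence
$$[m_a,\eta_i\alpha_au_a]=\eta_i[\alpha_a,\alpha_au_a]+\tfrac12(m_a-\eta_i\alpha_a)\,\mathbb 1 ,$$
where the coefficients of $\mathbb 1$ are non-negative with sum $1-\eta_i$. This is a noisy version of $T_i$, and all these noisy versions are post-processings of $G_B$. ∎

## 6. Conclusions

Inequality (1.1) says how fuzzy two sharp polarization observables must be to admit a joint measurement. We have found the exact amount of noise that suffices for any $n$ observables on the plane, with any outcomes. Under white noise the threshold is $1/(n\sin\frac\pi{2n})$. For $n\ge3$, any finite-outcome family other than a regular one, up to splitting of outcomes, becomes compatible at a strictly higher visibility. This proves, in the plane and for every $n$, the behaviour observed numerically for qubits in [10].

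Our thresholds are worst-case statements, and we have not obtained a closed criterion for each individual biased family. We have also not decided whether $L(\boldsymbol\eta)\le1$ suffices under white noise when $n\ge3$ and some visibility exceeds $2/3$. Finally, our arguments are planar and do not settle the corresponding question when circular polarization is included.

## Appendix A. Placing a triangle over a disc

**Lemma A.1.** Let $\rho>0$. Every triangle of perimeter $4\eta$ has a translate $C$ with $\int_S(h_C-\rho)_+\le4c(\eta,\rho)$.

*Proof.* The integral is a convex and coercive function of the translation vector. It is differentiable, because $h_C=\rho$ at only finitely many points. Take a minimizing translate, with vertices $p_1,p_2,p_3$, and put $E=\{w\in S:h_C(w)>\rho\}$. Vanishing of the gradient means $\int_Ew\,dw=0$.

Split $E$ into sets $E_a$ on which $h_C(w)=p_a\cdot w$. Each lies in a half-circle. Put
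$$|E_a|=2\theta_a,\qquad z_a=\int_{E_a}w\,dw,\qquad\theta=\tfrac12(\theta_1+\theta_2+\theta_3)\le\frac\pi2 .$$
Comparison with an arc shows that the integral of $w$ over a set of measure $2t$ has norm at most $2\sin\min(t,\pi/2)$.

The $z_a$ have sum zero, so they are the sides of a possibly degenerate triangle. Let $R$ be the radius of the smallest disc containing it. We claim that $R\le\sin\theta$.

If this triangle is not acute, and $z_1$ is its longest side, then $R=|z_1|/2=|z_2+z_3|/2$. Hence $R\le\sin\min(\theta_1,\theta_2+\theta_3)\le\sin\theta$.

If it is acute, with angles $\omega_a$, then $\sin\theta_a\ge|z_a|/2=R\sin\omega_a$. We have $R\le1$, since otherwise $\sum\theta_a>\pi$. The function $\omega\mapsto\arcsin(R\sin\omega)$ is concave on $[0,\pi/2]$, because the square of its non-negative derivative, $R^2\cos^2\omega/(1-R^2\sin^2\omega)$, is non-increasing. Therefore $\theta_a\ge\frac{2\omega_a}\pi\arcsin R$. Summing over $a$ gives $\theta\ge\arcsin R$, which proves the claim.

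Write $z_a=q_{a+1}-q_a$ with $|q_a|\le R$. Then
$$\int_S(h_C-\rho)_+=\sum_ap_a\cdot z_a-4\rho\theta=\sum_aq_a\cdot(p_{a-1}-p_a)-4\rho\theta\le4(\eta\sin\theta-\rho\theta)\le4c(\eta,\rho).\qquad∎$$
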